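\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb R^n}
\newcommand{\ka}{\kappa_\alpha}
\newcommand{\Hall}{\dot{\mathcal H}}
\newcommand{\Hst}{\mathcal H_{\rm st}}
\newcommand{\Hsw}{\widetilde{\mathcal H}}

\begin{document}

\title[Minimizers for condensers with touching plates]{A short proof of
the solvability of minimum weak Riesz energy problems for condensers
with touching plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 31C15}
\keywords{Weak Riesz energy, Green energy, generalized condensers,
external fields, constraints}

\begin{abstract}
Fuglede and Zorii proved that their minimum weak $\alpha$-Riesz energy
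problem for a generalized condenser in an external field has a unique
solution if the positive plate has finite $\alpha$-Green capacity or the
constraint has finite mass. Their proof depends on the perfectness of
the $\alpha$-Green kernel and on Green equilibrium measures of
noncompact sets. We deduce the theorem directly from basic facts about
Riesz potentials and their balayage. The main tool is that a bounded
signed measure of finite weak energy does not charge sets of capacity
zero. Loss of mass is excluded by adding up almost orthogonal measures.
The proof also shows that the solution is optimal among all admissible
measures of finite weak energy.
\end{abstract}

\maketitle

\section{Introduction}

Let an integer $n\geqslant3$ and a number $\alpha\in(0,2]$ be given.
Write $m$ for the Lebesgue measure on $\Rn$,
$\kappa_\beta(x,y):=|x-y|^{\beta-n}$ for the Riesz kernel of order
$\beta$, and $\kappa_\beta\omega$ for the corresponding potential of a
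signed Radon measure $\omega$. By the Riesz composition formula
\cite[Eq.~(1.1.12)]{L}, there is a constant $C=C(n,\alpha)>0$ with
\begin{equation}\label{comp}
\int\kappa_{\alpha/2}(x,z)\,\kappa_{\alpha/2}(z,y)\,dm(z)=C\ka(x,y).
\end{equation}
Put $R\omega:=C^{-1/2}\kappa_{\alpha/2}\omega$. The \textsl{weak
$\alpha$-Riesz energy\/} of $\omega$, introduced by Fuglede and Zorii
\cite{FZ-Pot}, is $\|R\omega\|^2$. Here and below, $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ are the norm and the inner product of
$L^2(m)$.\footnote{In \cite{FZ-Pot,FZ} the constant $C$ is suppressed.
Dropping the factor $C^{-1/2}$ would turn the functional
$\dot G_{\alpha,f}$ of Section~\ref{sec-pr} into
$C\dot G_{\alpha,f/C}$. Since $f/C$ satisfies the same hypotheses as
$f$, this has no bearing on unique solvability.} The weak energy equals
the \textsl{standard\/} energy $\int\ka\,d(\omega\otimes\omega)$ when
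the latter integral converges absolutely, but it may be finite in other
cases too.

A \textsl{generalized condenser\/} is a pair $\mathbf A=(A_1,A_2)$ in
which $A_2=D^c$ is the complement of a domain $D\subset\Rn$ and
$A_1\subset D$ is closed relative to $D$. The two plates may thus touch.
One places a unit positive charge on $A_1$, bounded above by a
constraint $\sigma$, and a unit negative charge on $A_2$, and seeks to
minimize the energy in an external field. This question was studied for
the standard energy in \cite{DFHSZ}, and for the weak energy by Fuglede
and Zorii \cite{FZ}. The main existence theorem of the latter paper,
\cite[Theorem~6.1]{FZ}, gives a unique minimizer when $A_1$ has finite
$\alpha$-Green capacity or $\sigma$ has finite mass.

The proof in \cite{FZ} passes to a problem for positive measures and the
$\alpha$-Green kernel $g$ of $D$, by means of the energy identity
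\cite[Theorem~5.1]{FZ-Pot}. Minimizing sequences are shown to be Cauchy
in the Green energy norm. They converge because $g$ is
\textsl{perfect\/}, which is a principal result of the earlier paper
\cite[Theorem~4.11]{FZ-Fin}. To see that the limit has mass one when the
capacity is finite, one takes the Green equilibrium measures of the
noncompact tails of $A_1$ and proves, again by perfectness, that their
energies tend to zero (cf.\ \cite[Theorem~3.1]{Z-con}). Perfectness is
also the basis of Zorii's later work on weak energy \cite{Z-weak}, on
general kernels \cite{Z-ext}, and on Green kernels \cite{Z-Green}.

We prove \cite[Theorem~6.1]{FZ} in full (Theorem~\ref{main}) without
appealing to any of these results. We keep the passage to the Green
kernel, which comes from \cite{DFHSZ,FZ}, but base everything on one
formula:
\[
\bigl\langle R(\tau-\tau'),R\omega\bigr\rangle=\int_Dg\tau\,d\omega .
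\]
Here $\tau$ is a bounded positive measure on $D$ with bounded Riesz
potential, $\tau'$ is its balayage onto $D^c$, and $\omega$ is
\textsl{any\/} bounded signed measure of finite weak energy
(Lemma~\ref{key}). The left-hand side is weakly continuous in
$R\omega\in L^2(m)$, while the right-hand side ignores whatever mass has
reached $\partial D$. Weak compactness in $L^2(m)$ can therefore take
the place of perfectness (Lemma~\ref{weak}). The same formula gives the
energy identity (Lemma~\ref{iso}) and the reduction to the Green kernel
(Lemma~\ref{red}), for touching and separated plates at once.

The potential theory that we take from the literature is stated in
Sections~\ref{sec-pre} and~\ref{sec-bal}. About $g$ itself we quote
only that it is symmetric, nonnegative and lower semicontinuous.

\section{Preliminaries}\label{sec-pre}

All measures are Radon measures, and \textsl{bounded\/} means of finite
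total variation. Let $X\subset\Rn$ be open, and let
$\kappa:X\times X\to[0,\infty]$ be symmetric and lower semicontinuous
(l.s.c.). We write
\[
\kappa\mu:=\int\kappa(\cdot,y)\,d\mu(y),\quad
E_\kappa(\mu,\nu):=\int\kappa\,d(\mu\otimes\nu),\quad
E_\kappa(\mu):=E_\kappa(\mu,\mu).
\]
The (inner) capacity $c_\kappa(Q)$ of a Borel set $Q\subset X$ is the
reciprocal of the infimum of $E_\kappa(\mu)$ over the probability
measures carried by $Q$. As a subscript, $\ka$ is shortened to $\alpha$.
`Nearly everywhere' (n.e.) means outside a set $N$ with $c_\alpha(N)=0$;
all exceptional sets below are Borel.

\textsl{Vague\/} convergence on $X$ is convergence on the space $C_0(X)$
of continuous functions with compact support in $X$. A sequence of
probability measures has a vaguely convergent subsequence. If positive
measures $\mu_k$ tend vaguely to $\mu$, then
\begin{equation}\label{lsc}
\begin{gathered}
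E_\kappa(\mu)\leqslant\liminf_kE_\kappa(\mu_k),\qquad
\int\psi\,d\mu\leqslant\liminf_k\int\psi\,d\mu_k,\\
\mu(K)\geqslant\limsup_k\mu_k(K)
\end{gathered}
\end{equation}
for every l.s.c.\ $\psi\geqslant0$ and every compact $K\subset X$.

We need three textbook facts on Riesz potentials.
\begin{itemize}
\item[(R1)] A bounded signed measure $\omega$ with $R\omega=0$ $m$-a.e.\
is zero \cite[Theorem~1.12]{L}.
\item[(R2)] Let $\mu\geqslant0$. If $\ka\mu\not\equiv\infty$, for
instance if $\mu$ is bounded, then $\ka\mu<\infty$ n.e.\
\cite[Chapter~III, Section~1]{L}. If $\ka\mu\leqslant M$ on the support
of $\mu$, then $\ka\mu\leqslant M$ on $\Rn$ \cite[Theorem~1.10]{L}.
\item[(R3)] A compact set $Z$ carries an equilibrium measure
$\gamma\geqslant0$, for which $\gamma(Z)=E_\alpha(\gamma)=c_\alpha(Z)$,
$\ka\gamma\leqslant1$ on $\Rn$, and $\ka\gamma=1$ in the interior of
$Z$. If compact sets $Z_j$ decrease to $Z$, then
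$c_\alpha(Z_j)\to c_\alpha(Z)$ \cite[Chapter~II]{L}.
\end{itemize}

For bounded $\omega$ the function $R|\omega|$ is locally $m$-integrable.
By \eqref{comp} and Fubini's theorem,
\begin{equation}\label{fub}
\int R\tau\,R\omega\,dm=\int\ka\tau\,d\omega
\quad\text{whenever }E_\alpha(|\tau|,|\omega|)<\infty.
\end{equation}
Call a measure $\tau$ \textsl{tame\/} if it is positive and bounded and
$\ka\tau$ is bounded on $\Rn$. For tame $\tau$, formula \eqref{fub}
applies to every bounded $\omega$; in particular, $R\tau\in L^2(m)$.

\section{$\alpha$-Riesz balayage and $\alpha$-Green kernel}
\label{sec-bal}

\textsl{From now on $D$ is a domain whose complement is not
$\alpha$-thin at infinity}, as in \cite[Theorem~6.1]{FZ}. This means
that $\sum_k2^{k(\alpha-n)}c_\alpha\bigl(D^c\cap\{2^k\leqslant|x|<
2^{k+1}\}\bigr)=\infty$.

A measure $\mu$ on $D$ is \textsl{extendible\/} if
$\int(1+|y|)^{\alpha-n}\,d|\mu|(y)<\infty$. We then regard it also as a
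measure on $\Rn$, and $\ka|\mu|\not\equiv\infty$. The
\textsl{balayage\/} $\mu'$ of an extendible $\mu\geqslant0$ is a
positive measure carried by $D^c$ with
\begin{gather}
\ka\mu'\leqslant\ka\mu\ \text{ on }\Rn,\qquad
\ka\mu'=\ka\mu\ \text{ n.e.\ on }D^c,\label{bal}\\
\mu'=\int\varepsilon_y'\,d\mu(y),\qquad \mu'(\Rn)=\mu(D),\label{mass}
\end{gather}
where $\varepsilon_y$ is the unit mass at $y$. See
\cite[Chapter~IV, Section~5]{L}, and for \eqref{mass} see
\cite[Theorem~5.1, Corollary~5.3]{Z-bal}. The assumption on $D^c$ enters
only through the equality of masses.\footnote{This equality is
essentially a restatement of the assumption. The measure
$\varepsilon_y'$ is the Kelvin transform of the equilibrium measure
$\gamma$ of the inverse of $D^c\cup\{\infty\}$ in the unit sphere about
$y$. Its mass is $\ka\gamma(y)$, which equals $1$ exactly when $y$ is a
regular point of that inverse.} For signed $\mu$ put
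$\mu':=(\mu^+)'-(\mu^-)'$.

The \textsl{$\alpha$-Green kernel\/}
$g(x,y):=\ka(x,y)-\ka\varepsilon_y'(x)$ is symmetric, nonnegative and
l.s.c.\ on $D\times D$ (\cite[Chapter~IV, Section~5]{L},
\cite[Section~4]{FZ-Fin}). Integrating its definition with respect to an
extendible $\mu\geqslant0$ and using \eqref{mass}, we get
\begin{equation}\label{gpot}
\ka\mu=g\mu+\ka\mu'\quad\text{on }D.
\end{equation}
Let $\mathcal E_g^+$ be the set of positive measures on $D$ with
$E_g(\mu)<\infty$, let $\mathcal E_g:=\mathcal E_g^+-\mathcal E_g^+$,
and write $\|\mu\|_g:=E_g(\mu)^{1/2}$ whenever $E_g(\mu)\geqslant0$.

Fix compact sets $K_1\subset K_2\subset\dots\subset D$ whose interiors
cover $D$. Given a positive measure $\mu$ on $D$, define its
\textsl{truncations\/} $\mu^{(j)}$ as the restrictions of $\mu$ to the
compact sets $L_j:=K_j\cap\{g\mu\leqslant j\}$.

\begin{lem}\label{trunc}
The truncations $\mu^{(j)}$ are tame. They increase to $\mu$ if
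$g\mu<\infty$ $\mu$-a.e., in particular if $\mu\in\mathcal E_g^+$.
\end{lem}

\begin{proof}
By \eqref{gpot} and \eqref{mass},
$\ka\mu^{(j)}\leqslant j+\mu(K_j)\operatorname{dist}(K_j,D^c)^{\alpha-n}$
on $L_j$, and hence on $\Rn$ by (R2). The sets $L_j$ increase to
$\{g\mu<\infty\}$.
\end{proof}

\section{Auxiliary results}

The first assertion of the next lemma is the Riesz version of a known
property of measures in the Sobolev space $H^{-1}$; see Grun-Rehomme
\cite{GR} and Brezis and Browder \cite{BB}.

\begin{lem}\label{key}
Let $\omega$ be a bounded signed measure on $\Rn$ with
$R\omega\in L^2(m)$. Then $|\omega|(N)=0$ for every Borel set $N$ with
$c_\alpha(N)=0$, and
\begin{equation}\label{pair}
\bigl\langle R(\tau-\tau'),R\omega\bigr\rangle=E_g(\tau,\omega|_D)
\quad\text{for every tame $\tau$ on $D$}.
\end{equation}
\end{lem}

\begin{proof}
By the Hahn decomposition and inner regularity, the first assertion
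follows if $\omega(Z)=0$ for each nonempty compact $Z\subset N$. Let
$\gamma_j$ be the equilibrium measure of
$Z_j:=\{x:\operatorname{dist}(x,Z)\leqslant1/j\}$. By (R3),
\[
\gamma_j(Z_j)=\|R\gamma_j\|^2=c_\alpha(Z_j)\to0.
\]
The potentials $\ka\gamma_j$ lie between $0$ and $1$ and equal $1$ on
$Z$. At a point $x\notin Z$ they tend to $0$, being at most
$\gamma_j(Z_j)\operatorname{dist}(x,Z_j)^{\alpha-n}$. Dominated
convergence and \eqref{fub} give
\[
\omega(Z)=\lim_j\int\ka\gamma_j\,d\omega
=\lim_j\,\langle R\gamma_j,R\omega\rangle=0.
\]

If $\tau$ is tame, then so is $\tau'$. By \eqref{fub}, the left-hand
side of \eqref{pair} is therefore $\int(\ka\tau-\ka\tau')\,d\omega$. The
integrand equals $g\tau$ on $D$. On $D^c$ it vanishes n.e., and hence
$|\omega|$-a.e.
\end{proof}

The following lemma is contained in \cite[Theorem~4.9]{FZ-Fin} and
\cite[Theorem~5.1]{FZ-Pot}. As in the latter, we approximate from below.

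\begin{lem}\label{iso}
$E_g$ is a positive semidefinite bilinear form on the linear space
$\mathcal E_g$, and the tame measures on $D$ span a
$\|\cdot\|_g$-dense subspace. Moreover,
\begin{equation}\label{en}
\|R(\mu-\mu')\|=\|\mu\|_g\quad\text{for every bounded }
\mu\in\mathcal E_g^+.
\end{equation}
\end{lem}

\begin{proof}
Write $T\mu:=R(\mu-\mu')$. For tame $\mu,\nu$ on $D$, formula
\eqref{pair} with $\omega=\nu-\nu'$ reads
$E_g(\mu,\nu)=\langle T\mu,T\nu\rangle$, so that
$E_g(\mu,\nu)\leqslant\|\mu\|_g\|\nu\|_g$. By Lemma~\ref{trunc} and
monotone convergence this inequality holds for all
$\mu,\nu\in\mathcal E_g^+$. Hence $\mu+\nu\in\mathcal E_g^+$ and
$E_g(\mu-\nu)\geqslant0$. Dominated convergence gives
$\|\mu-\mu^{(j)}\|_g\to0$, which proves the density.

Let $\mu\in\mathcal E_g^+$ be bounded. Since
$\|T\mu^{(i)}-T\mu^{(j)}\|=\|\mu^{(i)}-\mu^{(j)}\|_g$, the sequence
$T\mu^{(j)}$ converges in $L^2(m)$. By \eqref{mass} and monotone
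convergence, it converges to $T\mu$ $m$-a.e. Thus
$\|T\mu\|=\lim_j\|\mu^{(j)}\|_g=\|\mu\|_g$.
\end{proof}

\begin{lem}\label{weak}
Let $\mu_k\in\mathcal E_g^+$ satisfy $\mu_k(D)\leqslant1$ and
$\sup_k\|\mu_k\|_g<\infty$, and let $\mu_k\to\mu$ vaguely on $D$. Then
$\mu\in\mathcal E_g^+$ and
\[
E_g(\tau,\mu_k)\to E_g(\tau,\mu)\quad\text{for every }
\tau\in\mathcal E_g.
\]
\end{lem}

\begin{proof}
We have $\mu\in\mathcal E_g^+$ by \eqref{lsc}. By the density in
Lemma~\ref{iso} we may take $\tau$ tame, and it suffices to prove the
convergence along some subsequence of any given subsequence. The
measures $\omega_k:=\mu_k-\mu_k'$ have total variation at most $2$. So
we may assume that they converge to a bounded signed measure $\omega$ on
$\Rn$, as functionals on the continuous functions vanishing at infinity.
Testing with $C_0(D)$ shows that $\omega|_D=\mu$.

For $\varphi\in C_0(\Rn)$ the function $R(\varphi m)$ is continuous and
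vanishes at infinity, whence
\[
\int\varphi\,R\omega_k\,dm=\int R(\varphi m)\,d\omega_k\longrightarrow
\int R(\varphi m)\,d\omega=\int\varphi\,R\omega\,dm.
\]
The norms $\|R\omega_k\|$ are bounded, by \eqref{en}. It follows that
$R\omega\in L^2(m)$ and that $R\omega_k\to R\omega$ weakly in $L^2(m)$.
Now \eqref{pair} gives
\[
E_g(\tau,\mu_k)=\bigl\langle R(\tau-\tau'),R\omega_k\bigr\rangle
\longrightarrow\bigl\langle R(\tau-\tau'),R\omega\bigr\rangle
=E_g(\tau,\mu).\qedhere
\]
\end{proof}

\section{Statements of the problems}\label{sec-pr}

\subsection{Notation and permanent assumptions}
Let $A_1$ be a relatively closed subset of $D$, and let $A_2:=D^c$. The
\textsl{constraint\/} $\sigma$ is either a positive measure carried by
$A_1$ with $\sigma(A_1)>1$, or the symbol $\infty$. In the second case
the condition $\mu\leqslant\sigma$ is void and $\sigma(A_1):=\infty$.
The \textsl{external field\/} $f$ is of one of the two kinds allowed in
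\cite{FZ}:
\begin{itemize}
\item[I.] $f:\Rn\to[0,\infty]$ is l.s.c., and $f=0$ n.e.\ on $D^c$;
\item[II.] $f=\ka(\zeta-\zeta')$ for an extendible signed measure
$\zeta\in\mathcal E_g$.
\end{itemize}
In Case~II the field is defined off the set $\{\ka|\zeta|=\infty\}$,
which has capacity zero.

Let $\omega$ be bounded, with $R\omega\in L^2(m)$. By Lemma~\ref{key}
and \eqref{bal}, in both cases
\begin{equation}\label{f0}
f=0\quad|\omega|\text{-a.e.\ on }D^c.
\end{equation}
In Case~II, \eqref{gpot} likewise gives $f=g\zeta$ $|\omega|$-a.e.\ on
$D$. Taking $\omega=\mu-\mu'$ and using Lemma~\ref{iso}, we see that in
Case~II
\begin{equation}\label{fII}
f\in L^1(\mu)\ \text{ and }\ \int f\,d\mu=E_g(\zeta,\mu)\quad
\text{for every bounded }\mu\in\mathcal E_g^+.
\end{equation}

Let $\mathcal M$ be the set of probability measures
$\mu\in\mathcal E_g^+$ carried by $A_1$ such that $\mu\leqslant\sigma$
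and $f\in L^1(\mu)$; in \cite{FZ} it is called
$\mathcal E^\sigma_{g,f}(A_1,1;D)$. \textsl{As in\/ \cite{FZ}, we assume
throughout that $\mathcal M\ne\varnothing$.}

\subsection{Minimum $\alpha$-Riesz energy problems}
Let $\Hall$ be the set of signed measures $\nu$ on $\Rn$ such that
$\nu^+$ and $\nu^-$ are probability measures carried by $A_1$ and $A_2$
respectively, $\nu^+\leqslant\sigma$, $R\nu\in L^2(m)$, and
$f\in L^1(|\nu|)$. This set is convex, since $A_1\cap A_2=\varnothing$.
For $\mathcal H\subset\Hall$, the \textsl{$\mathcal H$-problem\/} is to
minimize
\[
\dot G_{\alpha,f}(\nu):=\|R\nu\|^2+2\int f\,d\nu
\]
over $\nu\in\mathcal H$. Theorem~6.1 of \cite{FZ} concerns the classes
\[
\Hsw:=\{\mu-\mu':\ \mu\in\mathcal M\},\qquad
\Hst:=\{\nu\in\Hall:\ E_\alpha(|\nu|)<\infty\}.
\]
The inclusion $\Hsw\subset\Hall$ is part of Lemma~\ref{red} below. By
\eqref{fub}, the $\Hst$-problem is the minimum \textsl{standard\/}
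energy problem of \cite[Section~5.3]{FZ}, that is,
\cite[Problem~3.1]{DFHSZ}. It is considered in \cite[Theorem~6.1]{FZ}
only under the separation condition
\begin{equation}\label{dist}
d:=\operatorname{dist}(A_1,A_2)>0.
\end{equation}

\subsection{An auxiliary minimum $\alpha$-Green energy problem}
For $\mu\in\mathcal E_g^+$ with $f\in L^1(\mu)$, put
\[
G_{g,f}(\mu):=\|\mu\|_g^2+2\int f\,d\mu.
\]

\begin{lem}\label{red}
{\rm(a)} If $\mu\in\mathcal M$, then $\mu-\mu'\in\Hall$ and
$\dot G_{\alpha,f}(\mu-\mu')=G_{g,f}(\mu)$.

{\rm(b)} If $\nu\in\Hall$, then $\nu^+\in\mathcal M$ and
$\dot G_{\alpha,f}(\nu)\geqslant G_{g,f}(\nu^+)$.
\end{lem}

\begin{proof}
Part (a) follows from \eqref{mass}, \eqref{en} and \eqref{f0}. For (b),
put $\mu:=\nu^+=\nu|_D$. We have $g\mu\leqslant\ka\mu<\infty$ n.e.\ on
$D$, hence $\mu$-a.e.\ by Lemma~\ref{key}. So the truncations of $\mu$
increase to $\mu$. If $\tau$ is one of them, then $\|\tau\|_g<\infty$,
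and by \eqref{pair} and \eqref{en}
\[
\|\tau\|_g^2\leqslant E_g(\tau,\mu)
=\bigl\langle R(\tau-\tau'),R\nu\bigr\rangle
\leqslant\|\tau\|_g\,\|R\nu\|.
\]
Monotone convergence gives $\|\mu\|_g\leqslant\|R\nu\|$. Finally,
$\int f\,d\nu=\int f\,d\mu$ by \eqref{f0}.
\end{proof}

\section{On the existence of minimizers}

The last sentence of the following theorem is \cite[Theorem~6.1]{FZ}.

\begin{thm}\label{main}
Let Case\/~{\rm I} or Case\/~{\rm II} hold, and suppose that
$c_g(A_1)<\infty$ or $\sigma(A_1)<\infty$. Then $G_{g,f}$ attains its
minimum over $\mathcal M$ at a measure $\lambda$, and
$\lambda-\lambda'$ is the unique solution of the $\Hall$-problem. The
measure $\lambda-\lambda'$ is also the unique solution of the
$\Hsw$-problem and, if\/ \eqref{dist} holds, of the $\Hst$-problem.
\end{thm}

\begin{proof}
\textsl{Step 1: passage to the limit.} On $\mathcal M$ we have
\[
G_{g,f}(\mu)\geqslant\|\mu\|_g^2-2b\|\mu\|_g,
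\]
with $b=0$ in Case~I and, by \eqref{fII}, with $b=\|\zeta\|_g$ in
Case~II. Hence $w:=\inf_{\mathcal M}G_{g,f}$ is finite, and a sequence
$\mu_k\in\mathcal M$ with $G_{g,f}(\mu_k)\to w$ satisfies
$M:=\sup_k\|\mu_k\|_g<\infty$. Passing to a subsequence, we may assume
that $\mu_k\to\lambda$ vaguely on $D$. Then $\lambda\in\mathcal E_g^+$,
$\lambda\leqslant\sigma$, $\lambda(D)\leqslant1$, and $\lambda$ is
carried by the relatively closed set $A_1$. Moreover,
\[
\|\lambda\|_g\leqslant\liminf_k\|\mu_k\|_g,\qquad
\int f\,d\lambda\leqslant\liminf_k\int f\,d\mu_k.
\]
In Case~II the second inequality comes from \eqref{fII} and
Lemma~\ref{weak}; the rest is \eqref{lsc}. Thus $f\in L^1(\lambda)$ and
$G_{g,f}(\lambda)\leqslant w$. So $\lambda$ is a minimizer in
$\mathcal M$, provided that $\lambda(D)=1$.

\smallskip
\textsl{Step 2: no mass is lost.} Suppose that $\lambda(D)<1-\delta$
for some $\delta>0$. By the last inequality in \eqref{lsc}, for each $j$
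there is $k_j$ such that the measure
\[
\rho_j:=\mu_{k_j}|_{A_1\setminus K_j}
\]
has mass greater than $\delta$. If $\sigma(A_1)<\infty$, this is
impossible, because $\rho_j(D)\leqslant\sigma(A_1\setminus K_j)\to0$.

Let $c_g(A_1)<\infty$. We have $\rho_j(D)\leqslant1$,
$\|\rho_j\|_g\leqslant M$, and $\rho_j\to0$ vaguely on $D$. By
Lemma~\ref{weak}, $E_g(\rho_i,\rho_j)\to0$ as $j\to\infty$, for each
fixed $i$. Choosing a subsequence inductively and renumbering, we may
assume that $E_g(\rho_i,\rho_j)\leqslant1/j$ whenever $i<j$. The
definition of capacity, applied to $\rho_1+\dots+\rho_N$ divided by its
mass, now yields
\[
(N\delta)^2\leqslant c_g(A_1)\,\|\rho_1+\dots+\rho_N\|_g^2
\leqslant c_g(A_1)\,(M^2+2)N.
\]
This is false for large $N$. Hence $\lambda(D)=1$.

\smallskip
\textsl{Step 3: return to the condenser.} By Lemma~\ref{red},
$\nu_0:=\lambda-\lambda'$ minimizes $\dot G_{\alpha,f}$ over $\Hall$,
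and the minimum is $w$. If $\nu_1$ is another minimizer, then the
convexity of $\Hall$ gives
\[
w\leqslant\dot G_{\alpha,f}\Bigl(\frac{\nu_0+\nu_1}{2}\Bigr)
=w-\frac14\,\|R(\nu_0-\nu_1)\|^2,
\]
and $\nu_1=\nu_0$ by (R1). Consequently $\nu_0$ is the unique minimizer
in every subset of $\Hall$ that contains it. It belongs to $\Hsw$ by
definition. Under \eqref{dist} it belongs to $\Hst$, since \eqref{bal}
and \eqref{gpot} give
\[
E_\alpha(\lambda')\leqslant E_\alpha(\lambda,\lambda')\leqslant
d^{\alpha-n},\qquad
E_\alpha(\lambda)=\|\lambda\|_g^2+E_\alpha(\lambda,\lambda')<\infty.
\qedhere
\]
\end{proof}

\section{Comments}

\begin{rem}
Lemma~\ref{weak} is a form, for measures of bounded mass, of the
consistency property that goes back to Cartan \cite{Ca} and was studied
for general kernels by Fuglede \cite{F1}. In view of
\cite[Theorem~4.11]{FZ-Fin}, we claim no novelty for its statement. The
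gain lies in its derivation from \eqref{pair}, which needs no continuity
of Green potentials, no approximation of $D$ by regular domains, and no
completeness theorem for measures of finite energy.
\end{rem}

\begin{rem}
The summation in Step~2 is the familiar device from the proof of the
Banach--Saks theorem in Hilbert space. It replaces the existence, the
extremal property and the convergence of the Green equilibrium measures
used in \cite{FZ}. The only equilibrium measures left are the Riesz ones
on compact sets, in Lemma~\ref{key}.
\end{rem}

\begin{rem}
For touching plates, the weak energy problems solved in
\cite{FZ-Pot,FZ,Z-weak} are posed on subclasses of the measures of
finite weak energy. Either the negative part is required to be the
balayage of the positive part, or the measure is required to be a limit
of condenser charges of finite standard energy. Under the hypotheses of
Theorem~\ref{main}, neither restriction is needed for unique
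solvability.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BB} Brezis, H., Browder, F.E.: A property of Sobolev spaces.
Comm.\ Partial Differential Equations {\bf 4}, 1077--1083 (1979)

\bibitem{Ca} Cartan, H.: Th\'eorie du potentiel newtonien: \'energie,
capacit\'e, suites de potentiels. Bull.\ Soc.\ Math.\ France {\bf 73},
74--106 (1945)

\bibitem{DFHSZ} Dragnev, P.D., Fuglede, B., Hardin, D.P., Saff, E.B.,
Zorii, N.: Minimum Riesz energy problems for a condenser with touching
plates. Potential Anal.\ {\bf 44}, 543--577 (2016)

\bibitem{F1} Fuglede, B.: On the theory of potentials in locally compact
spaces. Acta Math.\ {\bf 103}, 139--215 (1960)

\bibitem{FZ-Fin} Fuglede, B., Zorii, N.: Green kernels associated with
Riesz kernels. Ann.\ Acad.\ Sci.\ Fenn.\ Math.\ {\bf 43}, 121--145
(2018)

\bibitem{FZ-Pot} Fuglede, B., Zorii, N.: An alternative concept of Riesz
energy of measures with application to generalized condensers. Potential
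Anal.\ {\bf 51}, 197--217 (2019)

\bibitem{FZ} Fuglede, B., Zorii, N.: Various concepts of Riesz energy of
measures and application to condensers with touching plates.
arXiv:1810.00791 (2018)

\bibitem{GR} Grun-Rehomme, M.: Caract\'erisation du sous-diff\'erentiel
d'int\'egrandes convexes dans les espaces de Sobolev. J.~Math.\ Pures
Appl.\ {\bf 56}, 149--156 (1977)

\bibitem{L} Landkof, N.S.: Foundations of Modern Potential Theory.
Springer, Berlin (1972)

\bibitem{Z-con} Zorii, N.: Constrained energy problems with external
fields. arXiv:1001.4147 (2010)

\bibitem{Z-weak} Zorii, N.: A concept of weak Riesz energy with
application to condensers with touching plates. arXiv:1911.12406 (2019)

\bibitem{Z-bal} Zorii, N.: Harmonic measure, equilibrium measure, and
thinness at infinity in the theory of Riesz potentials. Potential Anal.\
{\bf 57}, 447--472 (2022)

\bibitem{Z-ext} Zorii, N.: Minimum energy problems with external fields
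on locally compact spaces. arXiv:2207.14342 (2022)

\bibitem{Z-Green} Zorii, N.: Weighted minimum $\alpha$-Green energy
problems. arXiv:2505.02260 (2025)

\end{thebibliography}
\end{document}
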